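\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ralg}{\overline{\mathbb Q}_{\mathbb R}}
\newcommand{\Lio}{\mathscr L}
\newcommand{\id}{\operatorname{id}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Cutoff Functions and Mahler's Problem]
{Cutoff Functions and the Smooth Form of Mahler's Problem on Liouville Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonconstant rational functions over $\Q$ preserve the Liouville numbers, by a
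theorem of Maillet. Marques recently constructed transcendental $C^\infty$
diffeomorphisms of $\R$, as near the identity as one wishes, such that all
derivatives of all positive iterates preserve the Liouville numbers and each
real number field. We give a short proof of his theorem, including the version
with a prescribed non-analyticity locus. The sewing of endpoint jets, which is
the main work in the original proof, is replaced by a one-line recursion that
uses only cutoff functions and the Weierstrass approximation theorem.
Transcendence follows by counting the roots of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Mahler's problem, posed in 1984~\cite{Mahler1984}, is to decide whether a
transcendental entire function can send the set $\Lio$ of Liouville numbers
into itself. Its origin is the theorem of Maillet~\cite{Maillet1906} that all
nonconstant elements of $\Q(x)$ do so, and a function with
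$f(\Lio)\subseteq\Lio$ is accordingly said to have \emph{Maillet's property}.

For countable sets, questions of this kind are settled by interpolation.
St\"ackel~\cite{Stackel1895} arranged the values of an entire function one
point at a time, and van der Poorten~\cite{vanderPoorten1968} obtained
transcendental entire functions that, with all their derivatives, map each
number field into itself. The set $\Lio$ is uncountable and cannot be treated
point by point.

\subsection*{Earlier work and the role of regularity}

The answer is now known to depend on the regularity required. Lelis, Moreira,
and Silva \cite[Corollary~1.3]{LMS2026} found a dense set of transcendental
functions with Maillet's property in $C^k(\R)$, for each finite $k\geq1$.
Marques~\cite{MarquesSmooth} then reached the class $C^\infty$ by another
method. In a later preprint~\cite{MarquesRigidity} he showed that a
real-analytic function with Maillet's property is rational, which answers
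Mahler's question in the negative. Our proofs use none of these results.

\subsection*{Main result}

The purpose of this note is to simplify the proof of the smooth theorem.
Here $f^{\circ n}$ is the $n$th iterate of $f$ and $D^m$ is the $m$th
derivative.

\begin{theorem}[Marques {\cite[Theorem~1.1]{MarquesSmooth}}]\label{thm:main}
Every neighborhood of the identity in the compact-open $C^\infty$ topology
contains an orientation-preserving $C^\infty$ diffeomorphism $f:\R\to\R$ that
is transcendental over $\R(x)$ and satisfies
\begin{equation}\label{eq:main}
D^m(f^{\circ n})(K)\subseteq K,
\qquad
D^m(f^{\circ n})(\Lio)\subseteq\Lio
\end{equation}
for all real number fields $K$ and all integers $n\geq1$ and $m\geq0$.
\end{theorem}

We also recover, as Theorem~\ref{thm:prescribed}, the finer statement
\cite[Theorem~6.1]{MarquesSmooth}, in which the set where $f$ fails to be
analytic is chosen in advance.

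\subsection*{The cutoff principle}

The overall plan is that of Marques, who credits
Schleischitz~\cite{Schleischitz2025} with the remark that Maillet's theorem can
be applied to piecewise rational functions. One fixes a Cantor set $E$ free of
algebraic and Liouville numbers, finds a nonzero smooth function $g$ that is a
polynomial over $\Q$ on each gap of $E$, and perturbs the identity by a small
rational multiple of $g(x)+1/(1+x^2)$.

The difficulty is to find $g$. In \cite[Section~4]{MarquesSmooth} this is done
by refining a construction of K\"orner~\cite{Korner2007}. The $n$th
approximation there is piecewise polynomial and of class $C^n$. At each stage
all the pieces between the gaps already treated must be rebuilt, so that one
more derivative matches at every junction. This requires Hermite interpolation
with bounds, an estimate for correcting the top derivative, and a stitching
lemma.

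We do not ask the approximations to be polynomial between those gaps. They can
then be smooth from the start, and there are no junctions. The entire inductive
step is
\[
g_j=g_{j-1}+\chi_j\,(P_j-g_{j-1}),
\]
where $\chi_j$ is a cutoff equal to $1$ on the $j$th gap and to $0$ on the
earlier ones, and $P_j\in\Q[x]$ is a Weierstrass approximation to $g_{j-1}$.
Large derivatives of $\chi_j$ do no harm, because $P_j$ is chosen after
$\chi_j$. This is St\"ackel's scheme of small corrections that leave earlier
choices intact, with whole gaps in the place of points. Corrections by bump
functions, one rational point at a time, are used in
\cite[Section~3.1]{LMS2026}.

Two later steps also become shorter. In \cite{MarquesSmooth}, transcendence is
deduced from the theorem that smooth algebraic functions are analytic; we need
only that a nonzero polynomial has finitely many roots in a field. For the
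iterates we keep Marques's idea of exhibiting a nonreal pole, and we read that
pole off directly from the orbit $i\mapsto\infty\mapsto\infty$.

\subsection*{Organization}

The classical tools are stated in Section~\ref{sec:prelim}, and the Cantor set
is chosen in Section~\ref{sec:cantor}. We construct $g$ in
Section~\ref{sec:sewing} and $f$ in Section~\ref{sec:construction}, which
completes the proof. Section~\ref{sec:concluding} notes two by-products.

\section{Preliminaries}\label{sec:prelim}

The set $\Lio$ consists of the real $\xi$ for which $0<|\xi-p/q|<q^{-N}$ has a
solution in integers $p$ and $q\geq2$ for each $N\geq1$. It has Lebesgue
measure zero \cite[Chapter~2]{Oxtoby1980}. We write $\Ralg$ for the field of
real algebraic numbers; its subfields of finite degree over $\Q$ are the
\emph{real number fields}. A function $u:\R\to\R$ is \emph{transcendental over
$\R(x)$} if no nonzero polynomial in $\R[X,Y]$ vanishes on its graph. The
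complement of the largest open set on which $u$ is real-analytic is denoted by
$\NA(u)$. For an interval $J$, put
\[
\norm{u}_{C^r(J)}=\max_{0\leq k\leq r}\,\sup_{x\in J}|u^{(k)}(x)|.
\]

As in \cite{MarquesSmooth}, the arithmetic input is Maillet's theorem.

\begin{theorem}[Maillet {\cite[Chap.~III]{Maillet1906}}]\label{thm:maillet}
Every nonconstant $R\in\Q(x)$ satisfies $R(\Lio)\subseteq\Lio$.
\end{theorem}

From analysis we need two textbook facts. The first is the existence of
cutoffs: given a compact subset and a closed subset of $\R$ that are disjoint,
some $\chi\in C_c^\infty(\R)$ equals $1$ on the former and $0$ on the latter
\cite[Theorem~1.4.1]{Hormander1990}. The second is the Weierstrass theorem, in
the following form.

\begin{lemma}[Weierstrass approximation]\label{lem:weierstrass}
Let $u\in C^\infty(\R)$, let $J$ be a compact interval, and let $r,d\geq0$ be
integers. Then $\norm{P-u}_{C^r(J)}$ can be made arbitrarily small with
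$P\in\Q[x]$ and $\deg P>d$.
\end{lemma}

\begin{proof}
Approximate $u^{(r)}$ uniformly on $J$ by a real polynomial, and integrate $r$
times, matching the lower derivatives of $u$ at one point of $J$. This
approximates $u$ in $C^r(J)$. Now replace the coefficients by nearby rationals,
and add a small nonzero rational multiple of a high power of $x$.
\end{proof}

\section{A Cantor set and its gaps}\label{sec:cantor}

By a \emph{Cantor set} we mean a nonempty compact perfect nowhere-dense subset
of $\R$. The following standard argument is essentially that of
\cite[Proposition~3.1]{MarquesSmooth}.

\begin{proposition}[Avoiding the arithmetic points]\label{prop:cantor}
Some Cantor set is disjoint from $\Ralg\cup\Lio$.
\end{proposition}

\begin{proof}
The complement of the null set $\Ralg\cup\Lio$ contains a compact set $C$ of
positive measure. Delete from $C$ every open interval with rational endpoints
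that meets $C$ in a null set. What remains is compact, has the same measure as
$C$, and has no isolated point. It is nowhere dense because it misses $\Q$.
\end{proof}

Now let $E$ be any Cantor set, with $a=\min E$ and $b=\max E$. Its \emph{gaps}
are the components of $\R\setminus E$. They form a countable family, which is
infinite because $E$ is infinite and a gap lies between any two of its points.
Put
\begin{equation}\label{eq:gaps}
I_0=(-\infty,a]\cup[b,\infty),
\end{equation}
and let $I_1,I_2,\dots$ be the closures of the bounded gaps. Since $E$ has no
isolated point, \emph{the closed sets $I_0,I_1,I_2,\dots$ are pairwise
disjoint}. Their interiors cover $\R\setminus E$.

\section{Polynomial sewing by cutoffs}\label{sec:sewing}

The next theorem takes the place of \cite[Section~4]{MarquesSmooth}. It
contains the sewing theorem proved there, since every subfield of $\R$
contains $\Q$.

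\begin{theorem}[Sewing over $\Q$]\label{thm:sewing}
Let $E$ be a Cantor set, with $I_0,I_1,\dots$ as above. There are
$g\in C_c^\infty(\R)$ and polynomials $P_j\in\Q[x]$, with $P_0=0$ and
$2\leq\deg P_1<\deg P_2<\cdots$, such that
\[
g=P_j\quad\text{on }I_j\qquad(j\geq0).
\]
Moreover, $\NA(g)=E$.
\end{theorem}

\begin{proof}
For each $j\geq1$, fix a cutoff $\chi_j$ equal to $1$ on $I_j$ and to $0$ on
$I_0\cup\dots\cup I_{j-1}$. By \eqref{eq:gaps}, it is supported in $[a,b]$.
Starting from $g_0=0$, define smooth functions
\begin{equation}\label{eq:recursion}
g_j=g_{j-1}+\chi_j\,(P_j-g_{j-1})\qquad(j\geq1).
\end{equation}
Here $P_j\in\Q[x]$ is chosen by Lemma~\ref{lem:weierstrass}, of degree greater
than both $1$ and $\deg P_{j-1}$, and so close to $g_{j-1}$ that
\begin{equation}\label{eq:small}
\norm{g_j-g_{j-1}}_{C^j(\R)}
\leq2^j\norm{\chi_j}_{C^j(\R)}\norm{P_j-g_{j-1}}_{C^j([a,b])}
\leq2^{-j};
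\end{equation}
the first inequality is Leibniz's rule.

By \eqref{eq:small}, the series $\sum_j(g_j-g_{j-1})$ and each of its termwise
derivatives converge uniformly on $\R$. Hence $g=\lim g_j$ is smooth. On $I_j$
we have $g_j=P_j$, and all later cutoffs vanish, so $g=P_j$ there. In
particular $g=0$ on $I_0$, and $g$ has compact support.

Clearly $\NA(g)\subseteq E$. Conversely, let $V$ be an open interval of length
less than $b-a$ around a point $x\in E$. It meets a gap on each side of $x$,
and these two gaps are not both unbounded. Thus $g$ equals two different
polynomials on two open subintervals of $V$. By the identity theorem, $g$ is
not analytic on $V$.
\end{proof}

\section{Construction of the diffeomorphism}\label{sec:construction}

It remains to insert $g$ into Marques's formula. We state the outcome for an
arbitrary admissible Cantor set.

\begin{theorem}[Prescribed non-analyticity locus]\label{thm:prescribed}
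Let $E$ be a Cantor set disjoint from $\Ralg\cup\Lio$, and let $g$ be given by
Theorem~\ref{thm:sewing}. For all sufficiently small rational $\varepsilon>0$,
the function
\[
f(x)=f_\varepsilon(x)=x+\varepsilon\Bigl(g(x)+\frac1{1+x^2}\Bigr)
\]
has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is an orientation-preserving $C^\infty$ diffeomorphism of $\R$ with
$\NA(f)=E$, and $\norm{f_\varepsilon-\id}_{C^r(\R)}\to0$ as $\varepsilon\to0$,
for each $r$;
\item on each gap of $E$ it equals an element of $\Q(z)$ whose poles on the
Riemann sphere are exactly $i$, $-i$, and $\infty$;
\item it is transcendental over $\R(x)$;
\item it satisfies \eqref{eq:main} for all real number fields $K$, all
$n\geq1$, and all $m\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $g(x)+1/(1+x^2)$ and each of its derivatives are bounded on
$\R$. This gives the convergence. It also gives $f'\geq1/2$ on $\R$ for small
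$\varepsilon$, so that $f$ is an increasing bijection of $\R$ with smooth
inverse. As $f-\varepsilon g$ is analytic, $\NA(f)=\NA(g)=E$.

\smallskip
(ii) On $I_j$, the function $f$ equals
\[
R_j(z)=\bigl(z+\varepsilon P_j(z)\bigr)+\frac{\varepsilon}{1+z^2}\in\Q(z).
\]
The polynomial in parentheses is nonconstant, since $P_j=0$ or
$\deg P_j\geq2$. The poles of $R_j$ are therefore $i$, $-i$, and $\infty$.

\smallskip
(iii) Suppose that $F\in\R[X,Y]$ vanishes on the graph of $f$. For each $j$,
the rational function $F(x,R_j(x))$ vanishes on $I_j$, hence identically. The
$R_j$ are pairwise distinct, because the $P_j$ are. So $F(x,Y)$, as a
polynomial in $Y$, has infinitely many roots in the field $\R(x)$, and $F=0$.

\smallskip
(iv) Let $A$ be a real number field or $\Lio$. Every nonconstant element of
$\Q(z)$ without real poles maps $A$ into $A$: for a field this is clear, and
for $\Lio$ it is Theorem~\ref{thm:maillet}. Since $A\cap E=\varnothing$, the
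map $f$ equals some $R_j$ near each point of $A$. In particular
$f(A)\subseteq A$. The forward orbit of a point $\alpha\in A$ thus stays in
$A$, and by continuity $f^{\circ n}$ coincides near $\alpha$ with a composition
\[
S=R_{j_n}\circ\dots\circ R_{j_1}\in\Q(z).
\]
Each factor maps $\R$ into $\R$, sends $i$ to $\infty$, and fixes $\infty$.
Hence $S$ has a pole at $i$ and no real pole. A rational function and its
derivative have the same finite poles, so $S^{(m)}$ also has a pole at $i$ and
no real pole. In particular it is nonconstant, and
\[
D^m(f^{\circ n})(\alpha)=S^{(m)}(\alpha)\in A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:prescribed} to the set from
Proposition~\ref{prop:cantor}. By (i), the map $f_\varepsilon$ lies in the
given neighborhood of the identity once $\varepsilon$ is small.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

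The recursion \eqref{eq:recursion} uses little about the sets $I_j$ or about
the norms. We record one consequence of each fact; neither is needed above.

\medskip
\noindent
\emph{Arbitrary disjoint compact sets.}
Let $I_1,I_2,\dots$ be any pairwise disjoint compact subsets of $\R$, and take
$I_0=\varnothing$. Start \eqref{eq:recursion} from any $g_0\in C^\infty(\R)$.
Given $r\geq0$ and $\delta>0$, choose $P_j$ so close to $g_{j-1}$, on a compact
interval containing the support of $\chi_j$, that
$\norm{g_j-g_{j-1}}_{C^{r+j}(\R)}\leq2^{-j}\delta$. The limit satisfies
$\norm{g-g_0}_{C^r(\R)}\leq\delta$. Thus the smooth functions that equal a
polynomial over $\Q$ on every $I_j$ are dense in $C^\infty(\R)$.

\medskip
\noindent
\emph{Closer to the analytic class.}
By \cite{MarquesRigidity}, the map in Theorem~\ref{thm:main} cannot be
analytic. It can, however, be taken in the Gevrey class of any given order
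$s>1$. Put
\[
N_J(u)=\sum_{k\geq0}(k!)^{-s}\sup_J|u^{(k)}|.
\]
Leibniz's rule gives $N_\R(\chi v)\leq N_\R(\chi)N_{[a,b]}(v)$ when $\chi$ is
supported in $[a,b]$. For $1<t<s$, the cutoffs can be chosen with
$|\chi_j^{(k)}|\leq C_j^{k+1}(k!)^t$ for all $k$
\cite[Theorem~1.4.2]{Hormander1990}, and then $N_\R(\chi_j)<\infty$.

Lemma~\ref{lem:weierstrass} holds for the norm $N_{[a,b]}$ whenever $u$ has
compact support and $N_\R(u)<\infty$. Indeed, the convolutions of $u$ with a
Gaussian approximate identity tend to $u$ in $N_\R$, by dominated convergence
in the sum over $k$. Each convolution is entire, so by Cauchy's estimates on
discs of radius $2$ its Taylor polynomials tend to it in $N_{[a,b]}$. The
coefficients and the degree are then adjusted as before.

We may therefore run \eqref{eq:recursion} with $N_\R(g_j-g_{j-1})\leq2^{-j}$ in
place of \eqref{eq:small}, which yields $N_\R(g)\leq1$. The $k$th derivative of
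$1/(1+x^2)=\operatorname{Im}\bigl(1/(x-i)\bigr)$ is bounded by $k!$ on $\R$.
Hence Theorem~\ref{thm:prescribed} holds with the additional estimate
\[
\sup_\R|D^k(f_\varepsilon-\id)|\leq2\varepsilon\,(k!)^s\qquad(k\geq0).
\]

\end{document}
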